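\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exotic one-parameter semigroups beyond symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generator of a one-parameter semigroup of endomorphisms of a cone is exotic if it is not an endomorphism plus a generator of automorphisms. Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann showed that the Lorentz cones are the only irreducible symmetric cones without exotic generators. We extend this classification to all homogeneous cones, and to all semialgebraic cones whose Lie algebra acts completely reducibly, in particular to the self-dual ones. Among these, exactly the direct sums of polyhedral and Lorentz cones have no exotic generators. We also answer a question of Schneider and Vidyasagar for all semialgebraic cones, and prove the conjecture of the four authors that no non-scalar positive map can be subtracted from their generator.
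\end{abstract}


\maketitle

\section{Introduction}

The linear drift of an affine process on a symmetric cone generates a one-parameter semigroup of endomorphisms of the cone \cite{CKMT}. There are two evident sources of such generators: the Lie algebra of the automorphism group, and the endomorphisms themselves, among which are the compensators of jumps. Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann \cite{KOST} discovered \emph{exotic} generators, which are not sums of maps of these two kinds, and determined the irreducible symmetric cones that carry them. The same problem makes sense for every cone. We will see that, for semialgebraic cones, either of the two properties that define a symmetric cone is enough for a complete answer.

We first fix the terminology. Let $V$ be a finite dimensional real vector space with a scalar product, and let $C\subseteq V$ be a \emph{proper cone}, i.e.\ a closed convex cone that spans $V$ and contains no line. Its dual is $C^*=\{y;\ip{x}{y}\ge0\text{ for all }x\in C\}$. We write $A^T$ for the adjoint of a linear map $A$, and $I$ for the identity. The maps with $A(C)\subseteq C$ are called \emph{positive} and form the cone $\End(C)$. We put
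$$\s(C)=\{A;\ e^{tA}\in\End(C)\text{ for all }t\ge0\},\qquad \g(C)=\s(C)\cap(-\s(C)).$$
Then $\g(C)$ is the Lie algebra of the automorphism group of $C$, whose identity component we denote by $G$. The elements of $\s(C)$ outside $\End(C)+\g(C)$ are the exotic generators. We call $C$ \emph{tame} if it has none.

The cone $C$ is \emph{homogeneous} if $G$ is transitive on its interior, \emph{self-dual} if $C=C^*$ for some scalar product, and \emph{symmetric} if it is both. It is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. It is \emph{irreducible} if it is not a direct sum of two nonzero cones. A \emph{Lorentz cone} is a cone linearly isomorphic to $\{(t,u)\in\R\times\R^{n-1};t\ge|u|\}$ for some $n\ge1$.

The study of $\s(C)$ goes back to the following result from \cite{SV}.

\begin{thm}[Schneider, Vidyasagar]\label{SV}
A map $A$ lies in $\s(C)$ exactly when $\ip{Ax}{y}\ge0$ for all $x\in C$, $y\in C^*$ with $\ip{x}{y}=0$. If $C$ is polyhedral, then $\s(C)=\End(C)+\R I$.
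\end{thm}

Schneider and Vidyasagar asked which cones satisfy the last equality. Gritzmann, Klee and Tam \cite{GKT} showed that it fails for smooth and for strictly convex cones of dimension at least $3$, but holds for certain non-polyhedral cones. Stern and Wolkowicz \cite{SW} proved that Lorentz cones are tame, and the main theorem of \cite{KOST} supplies the converse in the next statement.

\begin{thm}[Stern, Wolkowicz; Kuzma, Omladi\v{c}, \v{S}ivic, Teichmann]\label{KOST}
An irreducible symmetric cone is tame if and only if it is a Lorentz cone.
\end{thm}

More recently Klep, \v{S}ivic and Zalar \cite{KSZ} studied the cone of real positive semidefinite matrices. They showed that few generators of positive semigroups on it generate completely positive ones, and gave a sufficient condition for a generator not to be exotic. We know of no extension of Theorem \ref{KOST} to non-symmetric cones. Our main result is the following one.

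\begin{thm}\label{main}
Let $C\subseteq V$ be a proper cone that satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $C$ is homogeneous;
\item[(b)] $C$ is semialgebraic and $V$ is a completely reducible $\g(C)$-module;
\item[(c)] $V$ is an irreducible $\g(C)$-module.
\end{enumerate}
Then $\s(C)=\End(C)+\g(C)$ if and only if $C$ is a direct sum of polyhedral cones and Lorentz cones.
\end{thm}

Condition (b) holds for every self-dual semialgebraic cone, since then $\g(C)^T=\g(C)$. Condition (c) holds, for instance, for the cones of nonnegative forms and of sums of squares of degree $2d\ge2$ in $n\ge2$ variables. These cones therefore have exotic generators unless $n=2d=2$. On the way to (b) we settle the question of Schneider and Vidyasagar for all semialgebraic cones.

\begin{thm}\label{polyhedral}
A semialgebraic proper cone satisfies $\s(C)=\End(C)+\R I$ if and only if it is polyhedral.
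\end{thm}

By the examples in \cite{GKT}, some regularity assumption is needed here, and the conclusion of Theorem \ref{main} is false for arbitrary proper cones. We expect that conclusion to hold for all semialgebraic cones, but have not proved this. In that generality we obtain only the necessary conditions of Propositions \ref{one} and \ref{two}.

Our last result concerns the generator constructed in \cite{KOST}. Let $n\ge3$ and $\mathbb D\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$, with $n=3$ if $\mathbb D=\mathbb O$. Let $H_n(\mathbb D)^+$ be the cone of positive semidefinite elements in the space $H_n(\mathbb D)$ of hermitian matrices. With indices taken modulo $n$, the generator $B$ acts on $X=[x_{ij}]$ by
$$B(X)_{ii}=\gamma_i(x_{i+1,i+1}-x_{ii}),\qquad
B(X)_{ij}=\begin{cases}-px_{ij}&\text{if }i\ne j,\ 1\in\{i,j\},\\-qx_{ij}&\text{if }i\ne j,\ 1\notin\{i,j\}.\end{cases}$$
Here $\gamma_1=1$, $\gamma_2=\dots=\gamma_n=(n-1)^2$, $p=\frac12(n-2)(n^2-n-1)$ and $q=(n-1)(n^2-n-1)$. In the introduction of \cite{KOST} the next statement is announced for $H_3(\R)$ and conjectured in general. As explained there, it implies that the drift $B$ admits no jump structure with a non-scalar compensator.

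\begin{thm}\label{minimal}
If $P\in\End(H_n(\mathbb D)^+)$ and $B-P\in\s(H_n(\mathbb D)^+)$, then $P$ is a multiple of the identity.
\end{thm}

Section 2 contains preliminaries, including a lemma that lifts generators from certain faces. With its help we show in Section 3 that tame homogeneous cones are self-dual. In Section 4 we prove that the group of a tame semialgebraic cone moves extreme rays of $C$ and of $C^*$ independently, and we obtain Theorem \ref{polyhedral}. Section 5 completes the proof of Theorem \ref{main} by decomposing squares of elements of $\g(C)$. Theorem \ref{minimal} is proved in Section 6.

\section{Complementary pairs and positive projections}

We abbreviate $\g(C)$ to $\g$, fix interior points $e$ of $C$ and $e'$ of $C^*$, and write $xy^T$ for the map $v\mapsto\ip{v}{y}x$. A pair $(x,y)\in C\times C^*$ is \emph{complementary} if $\ip xy=0$. By Theorem \ref{SV}, $X\in\g$ exactly when $\ip{Xx}{y}=0$ on all complementary pairs. Elements of a proper cone are sums of generators of extreme rays, so both criteria need only be checked on such generators. Tameness does not depend on the scalar product, and it passes to $C^*$ by taking adjoints.

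The first lemma is elementary; for the argument in (b) compare \cite{LS}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $C=C_1\oplus C_2$, then $\g(C)=\g(C_1)\oplus\g(C_2)$, and $C$ is tame if and only if $C_1$ and $C_2$ are tame.
\item[(b)] If $C$ is irreducible, then every positive element of $\g(C)$ is scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Theorem \ref{SV}, a block matrix $[A_{ij}]$ lies in $\s(C)$ exactly when $A_{ii}\in\s(C_i)$ and $A_{ij}(C_j)\subseteq C_i$ for $i\ne j$. Both claims follow.

(b) Let $P\in\g$ be positive. If $y\in C^*$ exposes the ray through $x$, then $Px\in C\cap y^\perp\subseteq\R x$. Exposed rays are dense among extreme rays by Straszewicz's theorem, so every extreme ray lies in an eigenspace of $P$. Thus $C$ is the direct sum of its intersections with the eigenspaces, and there is only one of them.
\end{proof}

Let $H\in\g$ be diagonalizable over $\R$. Rescaling $e^{tH}$ and $e^{tH}Pe^{-tH}$ and letting $t\to\infty$, we obtain two facts that will be used repeatedly. The spectral projection for the largest eigenvalue of $H$ is positive. If a positive map $P$ is decomposed into eigenvectors of $\mathrm{ad}\,H$, then its highest component is positive.

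\begin{lemma}\label{lift}
Let $C$ be tame and let $H\in\g(C)$ be diagonalizable with eigenvalues in $\{-1,0,1\}$. Let $\Pi_\pm$ be the spectral projections for $\pm1$, with ranges $V_\pm$. If $V_+\ne0$ and the cone $F=C\cap V_+$ is irreducible, then every $N\in\g(F)$ equals $\Pi_+X|_{V_+}$ for some $X\in\g(C)$.
\end{lemma}
\begin{proof}
We may assume that the eigenspaces of $H$ are orthogonal. The projections $\Pi_\pm$ preserve $C$ and $C^*$. Hence $F=\Pi_+C$ is a proper cone in $V_+$, with dual $F^*=\Pi_+C^*\subseteq C^*$.

There is a constant $\kappa$ such that, for unit vectors $u\in F$, $v\in F^*$ and $0\le t\le1$,
$$0\le\ip{e^{tN}u}{v}\le\ip uv+t\ip{Nu}{v}+\kappa t^2.$$
Taking $t=\sqrt{\ip uv}$, or $t\to0$ if $\ip uv=0$, we get by homogeneity
$$\ip{Nu}{v}\ge-(1+\kappa)\sqrt{\ip uv\,|u|\,|v|}\qquad(u\in F,\ v\in F^*).$$
Let $(x,y)$ be a complementary pair of $C$, and put $x_\pm=\Pi_\pm x$, $y_\pm=\Pi_\pm y$. From $\ip{Hx}{y}=0$ we obtain $\ip{x_+}{y_+}=\ip{x_-}{y_-}\le|x_-||y_-|$. Therefore
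$$\ip{N\Pi_+x}{y}\ge-\frac{1+\kappa}{2}\big(|x_+||y_-|+|x_-||y_+|\big).$$
The norm is bounded by a multiple of $\ip{\cdot}{e'}$ on $C$, and by a multiple of $\ip{e}{\cdot}$ on $C^*$. So, with $R=e\,e'^T$ and $\kappa'$ large,
$$A=N\Pi_++\kappa'(\Pi_-R\Pi_++\Pi_+R\Pi_-)\in\s(C).$$
Write $A=P+X$ with $P$ positive and $X\in\g(C)$. Then $N=\Pi_+P|_{V_+}+\Pi_+X|_{V_+}$. The second summand lies in $\g(F)$, because complementary pairs of $F$ are complementary pairs of $C$. The first is thus a positive element of $\g(F)$. It is scalar by Lemma \ref{basic}, and we add this scalar to $X$.
\end{proof}

\section{Self-duality of tame homogeneous cones}

Let $C$ be homogeneous, with characteristic function $\varphi$. In this section the scalar product is the Hessian of $\log\varphi$ at $e$. Then the elements of $\g$ that annihilate $e$ are skew-adjoint. Moreover, $x\mapsto x^*=-\nabla\log\varphi(x)$ is a bijection between the interiors of $C$ and $C^*$, with $e^*=e$ and $(gx)^*=(g^T)^{-1}x^*$ for $g\in G$; see \cite[Chapter I]{FK}. In particular, $G^Te$ is the interior of $C^*$.

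We will use Vinberg's normal decomposition \cite[Chapter II]{V}. There is a linear bijection $v\mapsto L_v$ of $V$ onto a subalgebra of $\g$, with $L_ve=v$ and $\ip uv=\Tr L_{L_uv}$, and there is an orthogonal decomposition
$$V=\bigoplus_{1\le i\le j\le r}V_{ij},\qquad V_{ii}=\R c_i,\qquad e=c_1+\dots+c_r,$$
such that $L_{c_k}v=\frac12(\delta_{ik}+\delta_{jk})v$ and $L_vc_k=\delta_{jk}v$ for $v\in V_{ij}$.

The maps $H_k=2L_{c_k}$ are self-adjoint, and $V_{ij}$ has weight $\eps_i+\eps_j$, where $\eps_i(H_k)=\delta_{ik}$. Evaluating $[H_k,L_v]$ at $e$ shows that $L_v$ has weight $\eps_i-\eps_j$ for $v\in V_{ij}$.

\begin{prop}\label{homogeneous}
A tame homogeneous cone is a direct sum of Lorentz cones.
\end{prop}
\begin{proof}
The projection onto $V_{kk}$ belongs to the largest eigenvalue of $H_k$, so it is positive. Hence $c_k\in C$, and the coefficient of $c_k$ is nonnegative on $C$.

Fix $i<j$ with $V_{ij}\ne0$. The map $H=H_i+H_j-I$ has eigenvalues in $\{-1,0,1\}$, and $V_+=V_{ii}+V_{ij}+V_{jj}$. For $v\in V_{ij}$ the vector $L_vv$ has weight $2\eps_i$. So $L_vv=Q(v)c_i$, where the form $Q(v)=|v|^2/\Tr L_{c_i}$ is positive definite. For $b>0$ we have
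$$ac_i+v+bc_j=\exp(L_{v/b})\Big(\big(a-\tfrac{Q(v)}{2b}\big)c_i+bc_j\Big).$$
It follows that
$$F=C\cap V_+=\{ac_i+v+bc_j;\ a,b\ge0,\ 2ab\ge Q(v)\}.$$
This is a Lorentz cone of dimension at least $3$, so it is irreducible. The map $\sigma$ that exchanges $a$ and $b$ is an automorphism of $F$.

Let $v\in V_{ij}$. Then $\sigma L_v\sigma\in\g(F)$ sends $c_i$ to $v$. By Lemma \ref{lift} there is $X\in\g$ with $\Pi_+Xc_i=v$. We replace $X$ by its component of weight $\eps_j-\eps_i$, which also lies in $\g$. Now $Xc_i=v$, and $Xc_k=0$ for $k\ne i$, since $2\eps_k+\eps_j-\eps_i$ is not a weight of $V$. Thus $X-L_v$ annihilates $e$ and is skew-adjoint. Comparing weights in $X+X^T=L_v+L_v^T$ gives $L_v^T=X\in\g$.

Hence $L_v^T\in\g$ for all $v\in V$. Every element of $\g$ is the sum of some $L_v$ and a skew-adjoint element of $\g$, so $\g^T=\g$ and $G^T=G$. The interiors $Ge$ of $C$ and $G^Te$ of $C^*$ therefore coincide. So $C$ is symmetric, and it is a direct sum of irreducible symmetric cones \cite[Chapter III]{FK}. Lemma \ref{basic} and Theorem \ref{KOST} finish the proof.
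\end{proof}

\section{Extreme rays of semialgebraic cones}

Throughout this section $C$ is semialgebraic. Let $E$ and $E'$ be the sets of extreme points of the compact bases $K=\{x\in C;\ip{x}{e'}=1\}$ and $K'=\{y\in C^*;\ip ey=1\}$. Both sets are semialgebraic. We call $x_0\in E$ \emph{regular} if $E$ is a smooth submanifold near $x_0$, possibly of dimension $0$, and there is $\hat x_0\in C^*$ with
\begin{equation}\label{growth}
\ip{x_0}{\hat x_0}=0,\qquad\ip{x}{\hat x_0}\ge|x-x_0|^2\quad\text{for all }x\in K.
\end{equation}
In particular $\hat x_0$ exposes the ray through $x_0$. Regular points $y_0\in E'$ and the vectors $\hat y_0\in C$ are defined in the same way.

\begin{lemma}\label{dense}
Regular points are dense in $E$ and in $E'$.
\end{lemma}
\begin{proof}
The points near which a semialgebraic set is a smooth submanifold form a dense open subset of it; see \cite[Chapters 2 and 9]{BCR}. So it suffices to show that \eqref{growth} can be achieved on a dense subset of $E$. For this we use Straszewicz's farthest point argument. If $x_0$ is a point of $K$ farthest from some $z\in V$, then $x_0\in E$ and
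$$|x-x_0|^2\le2\ip{x-x_0}{z-x_0}\qquad(x\in K).$$
The right side is affine in $x$, so on $K$ it has the form $\ip{x}{\hat x_0}$. Taking $z=-tv$ with $t\to\infty$, we find such points at which $\ip{\cdot}{v}$ is arbitrarily close to its maximum on $K$. Their closed convex hull is thus $K$, and so their closure contains $E$.
\end{proof}

\begin{prop}\label{one}
Let $x_0\in E$ be regular and let $\xi$ be tangent to $E$ at $x_0$. There is $A\in\s(C)$ such that $\xi\in Xx_0+\R x_0$ whenever $X\in\g$ and $A-X$ is positive. In particular, if $C$ is tame, then $\g x_0$ contains the tangent space of $E$ at $x_0$.
\end{prop}
\begin{proof}
We may assume that $\xi\ne0$. Choose a local parametrization $x(s)$ of $E$, $s\in\R^d$, with $x(0)=x_0$ and $\partial_1x(0)=\xi$. The vectors $x(0),\partial_1x(0),\dots,\partial_dx(0)$ are linearly independent, so there is a linear map $N$ with
$$Nx(0)=\xi,\qquad N\partial_kx(0)=\partial_k\partial_1x(0)\quad(k=1,\dots,d).$$
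Then $Nx(s)=\partial_1x(s)+O(|s|^2)$. If $y\in E'$ is orthogonal to $x(s)$, then $\ip{x(\cdot)}{y}$ has a minimum at $s$, and so $\ip{\partial_1x(s)}{y}=0$. Hence, for some $\kappa$,
$$|\ip{Nx}{y}|\le\kappa|x-x_0|^2$$
on the complementary pairs in $E\times E'$ with $x$ near $x_0$. After enlarging $\kappa$, this holds on all of them. By \eqref{growth}, $A=N+\kappa\,e\,\hat x_0^T$ lies in $\s(C)$, and $Ax_0=\xi$. If $X\in\g$ and $P=A-X$ is positive, then $\ip{Px_0}{\hat x_0}=\ip{\xi}{\hat x_0}=0$, so $Px_0\in\R x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polyhedral}]
Suppose that $\s(C)=\End(C)+\R I$. In Proposition \ref{one} we can then take $X$ scalar, so $\xi\in\R x_0$. Since $\ip{\xi}{e'}=0$, we get $\xi=0$. Thus all regular points are isolated in $E$. A semialgebraic set has finitely many isolated points, so $E$ is finite by Lemma \ref{dense}. The converse is part of Theorem \ref{SV}.
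\end{proof}

Next we move an extreme ray of $C$ while keeping one of $C^*$ fixed. Consider the subalgebras
$$\g_x=\{X\in\g;Xx\in\R x\},\qquad\g^y=\{X\in\g;X^Ty\in\R y\}.$$

\begin{prop}\label{two}
If $C$ is tame, then $\g=\g_x+\g^y$ for all $(x,y)$ in a dense subset of $\{(x,y)\in E\times E';\ip xy>0\}$.
\end{prop}
\begin{proof}
We begin with an estimate. Let $x_1\in E$ be regular, and let a linear map $D$ leave $\R x_1$ and $\g x_1$ invariant. We claim that
\begin{equation}\label{flag}
\ip{Dx}{y}=O(|x-x_1|^2)\quad\text{on complementary pairs in }E\times E'.
\end{equation}
Subtracting a scalar, we may assume $Dx_1=0$. Put $\delta=|x-x_1|$. By Proposition \ref{one}, $x=x_1+\eta+O(\delta^2)$ with $\eta\in\g x_1$ and $\eta=O(\delta)$. So $D\eta=Yx_1$ for some $Y\in\g$ with $Y=O(\delta)$. Then $Dx=Yx+O(\delta^2)$, and \eqref{flag} follows from $\ip{Yx}{y}=0$. The same estimate holds for $C^*$.

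Let $\rho(x,y)$ be the rank of the bilinear form $(X,Y)\mapsto\ip{Xx}{Y^Ty}$ on $\g$. It is lower semicontinuous, hence locally constant on a dense open subset of $E\times E'$. By Lemma \ref{dense} it suffices to treat a pair $(x_1,y_1)$ in this subset such that both points are regular and $\ip{x_1}{y_1}>0$.

Let $X\in\g$ and $x(t)=e^{tX}x_1$. Consider the flags
$$\mathcal F_t=\big(\R x(t)\subseteq\g x(t)\big)=e^{tX}\mathcal F_0,\qquad\mathcal F'=\big((\g^Ty_1)^\perp\subseteq y_1^\perp\big).$$
For small $t$ the line $\R x(t)$ meets both members of $\mathcal F'$ trivially. Their intersections with $\g x(t)$ have codimensions $\rho(x_1,y_1)$ and $1$ in $\g x(t)$. The $GL(V)$-orbit of a pair of flags is determined by the dimensions of their members and of the pairwise intersections. So the smooth curve $(\mathcal F_t,\mathcal F')$ stays in one orbit, and its velocity at $0$ is induced by a linear map $N$. This means that $N-X$ preserves $\R x_1$ and $\g x_1$, and that $N^T$ preserves $\R y_1$ and $\g^Ty_1$.

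By \eqref{flag} and its dual version, on complementary pairs in $E\times E'$ the number $\ip{Nx}{y}$ is both $O(|x-x_1|^2)$ and $O(|y-y_1|^2)$. These pairs stay away from $(x_1,y_1)$, because $\ip{x_1}{y_1}>0$. Hence they satisfy
$$|\ip{Nx}{y}|\le\kappa|x-x_1|^2|y-y_1|^2\le\kappa\ip{x}{\hat x_1}\ip{\hat y_1}{y}$$
for some $\kappa$. Thus $A=N+\kappa\,\hat y_1\hat x_1^T$ belongs to $\s(C)$. It satisfies $Ax_1\in Xx_1+\R x_1$ and $A^Ty_1\in\R y_1$.

Write $A=P+X'$ with $P$ positive and $X'\in\g$. Then $\ip{Px_1}{\hat x_1}=0$ and $\ip{\hat y_1}{P^Ty_1}=0$, so $Px_1\in\R x_1$ and $P^Ty_1\in\R y_1$. Therefore $X-X'\in\g_{x_1}$ and $X'\in\g^{y_1}$.
\end{proof}

\begin{cor}\label{factor}
Let $C$ be tame, let $\mathcal A\subseteq\End(V)$ be the associative algebra generated by $\g$, and let $\mathcal A'$ be its commutant. Then
\begin{equation}\label{product}
\ip{aQx}{y}\ip xy=\ip{ax}{y}\ip{Qx}{y}
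\end{equation}
for all $a\in\mathcal A$, $Q\in\mathcal A'$, $x\in E$ and $y\in E'$.
\end{cor}
\begin{proof}
Suppose first that $\g=\g_x+\g^y$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal A$ is spanned by products $a=a_1a_2$ with $a_1^Ty=t_1y$ and $a_2x=t_2x$ for some $t_1,t_2\in\R$. For such $a$ both sides equal $t_1t_2\ip{Qx}{y}\ip xy$. By Proposition \ref{two} and continuity, \eqref{product} holds whenever $\ip xy>0$.

Now let $\ip xy=0$. If the analytic function $g\mapsto\ip{gx}{y}$ vanishes on $G$, then $y\perp\mathcal Ax$ and both sides are $0$. Otherwise this function is positive at points arbitrarily close to $I$, and we use continuity again.
\end{proof}

\section{Cones with a completely reducible Lie algebra}

Every $X\in\g$ gives a further generator $X^2\in\s(C)$. Indeed, for a complementary pair the function $t\mapsto\ip{e^{tX}x}{y}$ has a minimum at $0$. We will see that these generators are rarely all decomposable. Standard facts on restricted roots can be found in \cite[Chapter VI]{Kn}.

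\begin{lemma}\label{squares}
Let $C$ be irreducible and tame. Let $\mathfrak a\subseteq\g$ be a subspace of commuting maps that are diagonalizable over $\R$, and let $\g_\gamma$, $\gamma\in\mathfrak a^*$, be the corresponding weight spaces of $\g$. Let $\alpha,\beta\in\mathfrak a^*$ be nonzero, and either equal or linearly independent. For every $X\in\g_\alpha+\g_\beta$ there is $Y\in\g$, with all its weights on the segment $[2\alpha,2\beta]$, such that $X^2+Y$ is positive.
\end{lemma}
\begin{proof}
Choose $Y\in\g$ so that $P=X^2+Y$ is positive. The weights of $X^2$ lie on the segment. Suppose that a weight of $Y$ lies outside the convex hull of $0,2\alpha,2\beta$, and separate it from this hull by some $H\in\mathfrak a$. Then the highest $\mathrm{ad}\,H$-component of $P$ has positive eigenvalue and is a component of $Y$. It is thus a non-scalar positive element of $\g$, contrary to Lemma \ref{basic}.

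So all weights of $Y$ lie in the hull. Take $H\in\mathfrak a$ with $\alpha(H)=\beta(H)=1$. Then $\lim_{t\to\infty}e^{-2t}e^{tH}Pe^{-tH}$ has the required form.
\end{proof}

\begin{lemma}\label{sl2}
Let $(X,H,X^-)$ be an $\mathfrak{sl}_2$-triple in $\g$, with $[H,X]=2X$.
\begin{enumerate}
\item[(a)] If $0\ne x\in C$ and $Hx=mx$, then $m$ is even.
\item[(b)] If $X^2$ is positive, then the eigenvalues of $H$ lie in $[-2,2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triple integrates to a homomorphism $SL_2(\R)\to G$. In (a) the nontrivial central element sends $x$ to $(-1)^mx\in C$, so $m$ is even.

For (b) let $m$ be the largest eigenvalue. Its spectral projection is positive, so it has an eigenvector $x\in C$, and $m$ is even. Identify the $\mathfrak{sl}_2$-module generated by $x$ with the forms $f(s,t)$ of degree $m$, so that $x=s^m$ and $X=s\partial_t$. If such a form $f$ lies in $C$, then so does its projection $f(1,0)s^m$, whence $f(1,0)\ge0$. By $SL_2(\R)$-invariance $f$ is nonnegative everywhere. Applied to $X^2f$, this shows that $f(1,t)$ is convex.

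Now $t^m\in C$, and applying $X^2$ gives $s^2t^{m-2}\in C$. By invariance $(t-s)^2(t+s)^{m-2}\in C$. But $(t-1)^2(t+1)^{m-2}$ is not convex for $m\ge4$. So $m\le2$, and the spectrum of $H$ is symmetric.
\end{proof}

\begin{prop}\label{isotypic}
Let $C$ be irreducible and tame, with $\g\ne\R I$. Assume that $V$ is a direct sum of copies of an irreducible $\g$-module $W$. Then only scalars commute with $\g$ on $W$. Moreover, there is a homogeneous, non-simplicial proper cone $D\subseteq W$ such that $\pm D$ are the only nonzero closed convex $G$-invariant cones in $W$ that contain no line.
\end{prop}
\begin{proof}
{\bf Step 1: the highest weight.} The algebra $\g$ acts faithfully and irreducibly on $W$, so it is reductive. By Schur's lemma a non-scalar central element would give $J\in\g$ with $J^2=-I$, and then $-I=e^{\pi J}\in G$, which is impossible. Hence $\g=\R I\oplus\g'$ with $\g'\ne0$ semisimple.

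Take an Iwasawa decomposition $\g'=\mathfrak n^-+\mathfrak a+\mathfrak k$, with restricted root system $\Sigma$ and with $\mathfrak n^-$ the sum of the negative root spaces. Let $\lambda$ be the highest restricted weight of $W$. The group generated by $\mathfrak k$ is compact, so it fixes an interior point of $C$. Thus $\mathfrak k$ annihilates some nonzero $w\in W$, and $W=U(\mathfrak n^-)U(\mathfrak a)w$. It follows that $W_\lambda$ is spanned by the $\lambda$-component of $w$. In particular $\Sigma\ne\emptyset$. The commutant of $\g$ on $W$ is a division algebra that preserves the line $W_\lambda$, so it is $\R$.

The projection of $V$ onto $V_\lambda$ is positive, so $C$ contains a nonzero $w_\lambda\in V_\lambda$. This vector generates a copy of $W$, with which we identify $W$. Put $D=C\cap W$ and $\mathcal O=Gw_\lambda\subseteq D$. For every $\mu$ in the Weyl group orbit of $\lambda$, the space $W_\mu$ is spanned by some $w_\mu\in\mathcal O$.

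{\bf Step 2: the possible root systems.} Every nonzero $X_\alpha\in\g_\alpha$, $\alpha\in\Sigma$, belongs to a triple $(X_\alpha,\alpha^\vee,X_\alpha^-)$ with $X_\alpha^-\in\g_{-\alpha}$. Consider the reduced root system $\Sigma'=\{\alpha\in\Sigma;2\alpha\notin\Sigma\}$. For $\alpha\in\Sigma'$ the map $X_\alpha^2$ is positive by Lemma \ref{squares}, so $\lambda(\alpha^\vee)\in\{0,\pm2\}$ by Lemma \ref{sl2}. Let
$$\Delta=\{\alpha\in\Sigma';\lambda(\alpha^\vee)=2\}.$$
Each irreducible component of $\Sigma$ meets $\Delta$. Otherwise its root spaces would generate an ideal that annihilates $w_\lambda$, and hence $W$.

Call orthogonal roots $\alpha,\beta$ \emph{unlinked} if every root in their span is a multiple of one of them. We claim that $\Delta$ contains no unlinked pair. For such a pair $X=X_\alpha+X_\beta$ has a positive square by Lemma \ref{squares}, and it lies in a triple with $H=\alpha^\vee+\beta^\vee$. Since $\lambda(H)=4$, this contradicts Lemma \ref{sl2}.

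Therefore $\Sigma$ is irreducible, and $\lambda/2$ is a minuscule weight of $\Sigma'$. We go through the list of these in \cite[Chapter VIII, \S7.3]{Bo}. If $\Sigma$ is simply laced of rank $r$, then all orthogonal pairs are unlinked. The sum of two elements of $\Delta$ is not a root, so distinct elements of $\Delta$ enclose the angle $\pi/3$. Their Gram matrix is then nonsingular, and $|\Delta|\le r$. On the other hand, $|\Delta|$ equals $k(r+1-k)$ for the $k$-th fundamental weight of $A_r$. It equals $2r-2$ or $\binom r2$ for $D_r$, $r\ge4$, and it equals $16$ and $27$ for $E_6$ and $E_7$. Only $A_r$ with $k\in\{1,r\}$ survives. For the spin weight of $B_r$, $r\ge3$, the set $\Delta$ contains the unlinked pair $\eps_1+\eps_2$, $\eps_3$. So, in standard coordinates, $\lambda=2\eps_1$ and $\Sigma$ has type $A_r$, $BC_r$ ($r\ge1$) or $C_r$ ($r\ge2$).

{\bf Step 3: types $BC_r$ and $C_r$ do not occur.} In these types $-1$ lies in the Weyl group, so $W^*$ also has highest weight $\lambda$, with a one-dimensional weight space. The centralizer $\mathfrak m$ of $\mathfrak a$ in $\mathfrak k$ acts trivially on both highest weight lines, by compactness. So $W$ and $W^*$ are both the unique irreducible quotient of the module induced from the same character of the minimal parabolic subalgebra. Thus $W$ carries a nondegenerate $\g'$-invariant bilinear form $b$. It is unique up to a scalar, hence symmetric or skew.

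We have $w_\lambda=Z^2w_{-\lambda}$ for some $Z\in\g_{2\eps_1}$, up to a nonzero factor. Therefore $b(w_\lambda,w_{-\lambda})=b(w_{-\lambda},w_\lambda)\ne0$, and $b$ is symmetric. We normalize this value to $1$. Then $b(x,w_{-\lambda})$ is the coefficient of $w_\lambda$ in $x$, which is nonnegative on $D$. By invariance $b\ge0$ on $D\times\mathcal O$.

We now choose a triple $(X,H,X^-)$ and a root $\gamma$. In type $BC_r$ let $X=X_{\eps_1}$, $H=\eps_1^\vee$ and $\gamma=2\eps_1$; here $\lambda(H)=4$. In type $C_r$ let $\alpha=\eps_1-\eps_2$, $\beta=2\eps_2$, $\gamma=\alpha+\beta$ and
$$X=X_\alpha+X_\beta,\qquad H=3\alpha^\vee+4\beta^\vee,\qquad X^-=3X_\alpha^-+4X_\beta^-.$$
Here $\lambda(H)=6$, and $\gamma$ is the only root on $[2\alpha,2\beta]$. In both cases $\gamma(H)=4$ and $\lambda(\gamma^\vee)=2$, and by Lemma \ref{squares} the map $X^2+Y$ is positive for some $Y\in\g_\gamma$. By Lemma \ref{sl2}, $Y\ne0$.

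For $x,y\in\mathcal O$ we have $b((X^2+Y)x,y)\ge0$. Exchanging $x$ and $y$ gives $b((X^2-Y)x,y)\ge0$. Hence
$$|b(Yx,y)|\le b(X^2x,y).$$
Take $y=w_{-\lambda}$ and $x=e^{tY}w_\mu$, where $\mu=\lambda-2\gamma$ is the reflection of $\lambda$ in $\gamma$. Comparing eigenvalues of $H$, we see that only one term of the exponential series contributes to each side:
$$|t|\,|b(Y^2w_\mu,y)|\le t\,b(X^2Yw_\mu,y)\qquad\text{for all }t\in\R.$$
So $b(Y^2w_\mu,y)=0$. But $\mu(\gamma^\vee)=-2$ and $Y\ne0$, so $Y^2w_\mu$ is a nonzero multiple of $w_\lambda$. This is a contradiction.

{\bf Step 4: type $A_r$.} The weights of $W$ lie in the convex hull of $2\eps_1,\dots,2\eps_{r+1}$ and are congruent to $\lambda$ modulo the root lattice. So they have the form $\eps_i+\eps_j$. Put $c_i=w_{2\eps_i}$ and $c=\sum c_i$. Since $\eps_1-\eps_2$ is a simple root, $W_{\eps_1+\eps_2}=\g_{\eps_2-\eps_1}c_1$. By Weyl group symmetry, for $i\ne j$,
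$$W_{\eps_i+\eps_j}=\g_{\eps_j-\eps_i}c_i=\g_{\eps_j-\eps_i}c.$$
The last equality holds because $2\eps_k+\eps_j-\eps_i$ is not a weight for $k\ne i$. The weights $2\eps_i$ are affinely independent, so $(\mathfrak a+\R I)c$ contains every $c_i$. Thus $\g c=W$, and $Gc$ is open.

Let $D_1\subseteq W$ be any nonzero closed convex invariant cone without lines. It spans $W$ and is preserved by the projection onto $W_\lambda$. After a change of sign it therefore contains $w_\lambda$, and hence $\mathcal O$ and $Gc$. The group $G$ acts on the connected interior of $D_1$ by isometries of the Hessian metric, and an open orbit of a group of isometries is closed. So $Gc$ is the whole interior of $D_1$. This applies to $D$ as well, so $D_1=D$ and $D$ is homogeneous. It is not simplicial, since its Lie algebra contains $\g'$ and is not abelian.
\end{proof}

To remove multiplicities we use a theorem of Aubrun, Lami, Palazuelos and Pl\'avala \cite[Theorem 1]{ALPP}. For proper cones let $D\odot D'$ be the convex cone generated by all $w\otimes m$ with $w\in D$, $m\in D'$. The theorem says that $(D\odot D')^*=D^*\odot D'^*$ only if $D$ or $D'$ is simplicial.

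\begin{proof}[Proof of Theorem \ref{main}]
Direct sums of polyhedral and Lorentz cones are tame by Theorems \ref{SV} and \ref{KOST} and Lemma \ref{basic}. Conversely, let $C$ be tame. Case (a) is Proposition \ref{homogeneous}. In case (c) the cone is irreducible by Lemma \ref{basic}. Either $\dim V=1$, or $C$ is homogeneous by Proposition \ref{isotypic}. So (c) reduces to (a).

In case (b) we may assume, by Lemma \ref{basic}, that $C$ is irreducible. If $\g=\R I$, then $C$ is polyhedral by Theorem \ref{polyhedral}. Suppose that $\g\ne\R I$. The projection $\Pi$ onto an isotypic component of $V$ lies in $\mathcal A\cap\mathcal A'$. Taking $a=Q=\Pi$ in \eqref{product}, we find $\ip{\Pi x}{y}\in\{0,\ip xy\}$ on $E\times E'$. So $\Pi$ and $I-\Pi$ are positive, and irreducibility gives $\Pi=I$.

Proposition \ref{isotypic} now applies. We can write $V=W\otimes M$ with $\mathcal A=\End(W)\otimes I$ and $\mathcal A'=I\otimes\End(M)$, and we use a product scalar product. Let $(x,y)\in E\times E'$ with $\ip xy>0$. By \eqref{product}, $\Tr((a\otimes Q)xy^T)$ is a linear function of $a\in\End(W)$ times a linear function of $Q\in\End(M)$. Thus $xy^T$ is a tensor product of two maps, necessarily of rank one, and $x$ and $y$ are simple tensors. Every point of $E$ or $E'$ occurs in such a pair.

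If $w\otimes m\in E$, then $\{w';w'\otimes m\in C\}$ is $D$ or $-D$ by Proposition \ref{isotypic}. Hence $C=D\odot D'$ for the proper cone $D'=\{m;D\otimes m\subseteq C\}$. Every simple tensor in $C^*$ belongs to $D^*\odot D'^*$, so $C^*=D^*\odot D'^*$. Since $D$ is not simplicial, $D'$ is. Then $C$ is a direct sum of $\dim M$ copies of $D$. So $\dim M=1$, the cone $C$ is homogeneous, and case (a) completes the proof.
\end{proof}

\section{Minimality of $B$}

As in \cite{KOST}, we use the first order conditions at the zeros of a positive map, and the vector $z$ below is taken from there. We first average, which reduces all four algebras $\mathbb D$ to one real computation.

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $\Gamma$ be the compact group of Jordan automorphisms of $H_n(\mathbb D)$ that fix all diagonal matrices. It consists of orthogonal automorphisms of the cone. It preserves each space $V_{ij}\cong\mathbb D$, $i<j$, of matrices supported at $(i,j)$ and $(j,i)$, and so it commutes with $B$. Let $\bar P=\int_\Gamma gPg^{-1}\,dg$. Then $\bar P$ also satisfies the hypotheses.

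It suffices to show that $\bar P$ is scalar. Indeed, for a complementary pair the continuous nonnegative function $g\mapsto\ip{gPg^{-1}x}{y}$ then has integral $0$. So $P\in\g$, and $P$ is scalar by Lemma \ref{basic}.

Conjugations by diagonal sign matrices act on the spaces $V_{ij}$ by distinct nontrivial characters. Hence $\bar P$ preserves the diagonal and each $V_{ij}$. The group that $\Gamma$ induces on $V_{ij}$ contains $O(2)$ if $\mathbb D=\mathbb C$ and $SO(4)$ if $\mathbb D=\mathbb H$, as one sees from diagonal unitary matrices and complex conjugation. If $\mathbb D=\mathbb O$, it contains $SO(8)$ by triality \cite{SpV}. In all cases $\bar P$ is therefore a real scalar on $V_{ij}$.

For $u,v\in\R^n$ put $w_i=u_iv_i$. By what we have just shown,
$$f(u,v):=v^T\bar P(uu^T)v=\sum_{i\ne j}a_{ij}v_i^2u_j^2+w^TSw,$$
where the numbers $a_{ij}$ and the real symmetric matrix $S$ determine $\bar P$. We have $f\ge0$ everywhere. If $\sum w_i=0$, then $(uu^T,vv^T)$ is complementary, and the definition of $B$ gives
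\begin{equation}\label{upper}
f(u,v)\le v^TB(uu^T)v=\sum_i\gamma_iv_i^2u_{i+1}^2+n(n-1)\Big((n-2)\sum_{l\ge2}w_l^2-w_1^2\Big).
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The choice $u=e_j$, $v=e_i$ shows that $a_{ij}=0$ unless $j=i+1$. Write $a_i=a_{i,i+1}$.

Let $z=(1-n,1,\dots,1)$. The right side of \eqref{upper} vanishes at $u=(1,\dots,1)$, $v=z$, so this point is a global minimum of $f$. The derivatives in $v_i$ and $u_i$ give
\begin{equation}\label{critical}
(Sz)_i=-a_iz_i,\qquad a_{i-1}z_{i-1}^2=-z_i(Sz)_i=a_iz_i^2\qquad(i=1,\dots,n).
\end{equation}

Next let $2\le l\le n$ and let $w\in\R^n$ have $w_l=0$. Put $u_l=v_l=0$, and $u_{l+k}=t^k$, $v_{l+k}=t^{-k}w_{l+k}$ for $k=1,\dots,n-1$. Then $u_iv_i=w_i$, while all products $v_iu_{i+1}$ tend to $0$ as $t\to0$. Thus $w^TSw\ge0$ on the hyperplane $w_l=0$. For $w=z^{(l)}:=z+e_1-e_l$ we have $\sum w_i=0$, and the right side of \eqref{upper} tends to $0$. So $z^{(l)}$ minimizes $w^TSw$ on this hyperplane, and $Sz^{(l)}=\mu_le_l$ for some $\mu_l\in\R$.

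Since $\sum_{l\ge2}z^{(l)}=(n-2)z$, we obtain
$$(n-2)Sz=\sum_{l\ge2}\mu_le_l.$$
In particular $(Sz)_1=0$. By \eqref{critical} this gives $a_1=0$, then $a_i=0$ for all $i$, and then $Sz=0$. Hence all $\mu_l$ vanish, and $S(e_1-e_l)=Sz^{(l)}-Sz=0$. All columns of the symmetric matrix $S$ are thus equal, so all its entries are equal. Therefore $\bar P$ is scalar.
\end{proof}

\end{document}
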